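\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\rn}{\mathbb R^N}
\newcommand{\Sp}{\mathbb S^{N-1}}
\newcommand{\va}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Pe}{\mathcal P_\varepsilon}
\newcommand{\m}{\mathfrak m}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Bound states with compactly supported potentials]
{Bound states for nonlinear Schr\"odinger equations with compactly supported potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

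\begin{abstract}
We study real solutions $u\in H^1(\rn)\setminus\{0\}$, of arbitrary sign, of
$$-\va^2\Delta u+Vu=|u|^{p-1}u\quad\text{in }\rn,$$
where $N\ge2$, $p>1$ is subcritical and $V\ge0$ has compact support. Ambrosetti and Malchiodi asked whether such potentials carry semi-classical bound states. The known affirmative answer needs $N\ge5$ and $p>\frac N{N-2}$, and in all other cases a bound state has to change sign. For every $N$ and $p$ we construct concentrating bound states for all small $\va$, provided that $V$ has a well and enough reflection symmetries. Without symmetry the picture is different. For a generic $V$ in the plane and any $p>1$, there is no bound state for any $\va>0$. For a generic $V$ in dimension three or four and $p\ge1+\frac4N$, the values of $\va$ admitting a bound state form a countable set which accumulates at zero. This covers the cubic equation in $\R^2$ and $\R^3$. For the remaining exponents we obtain the corresponding classification among bound states with an asymptotic profile, and the threshold is $p=\frac{N+1}{N-1}$. The proofs use penalization by power-type comparison functions, a decay estimate for sign-changing solutions, and transversality.
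\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The subject of this paper is the nonlinear Schr\"odinger equation
\begin{equation}\label{eq}
-\va^2\Delta u+Vu=|u|^{p-1}u\quad\text{in }\rn,
\end{equation}
where $\va>0$, $N\ge2$, $1<p<\frac{N+2}{(N-2)_+}$ and $V\in C(\rn,[0,\infty))$. Its solutions describe standing waves, and those of finite mass are the physically relevant ones. By a \emph{bound state} we mean a real-valued weak solution $u\in H^1(\rn)\setminus\{0\}$. No sign condition is imposed.

When $\inf V>0$, bound states concentrating at critical points of $V$ as $\va\to0$ go back to Floer and Weinstein \cite{FW}. Del Pino and Felmer \cite{dPF} introduced a penalization method which produces them in any potential well. Potentials vanishing at infinity were first considered in \cite{AFM}, and Ambrosetti, Malchiodi and Ruiz \cite{AMR} found semi-classical bound states when $V\ge c(1+|x|)^{-2}$. Ambrosetti and Malchiodi \cite{AM} then asked what happens for potentials of faster decay, and in particular for compactly supported ones.

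For positive solutions, this question was answered by Yin and Zhang \cite{YZ} and by Moroz and Van Schaftingen \cite{MVS}; see also \cite{CP,BB}. If $V$ has a well, $N\ge3$ and $p>\frac N{N-2}$, then \eqref{eq} has a positive solution $u=O(|x|^{2-N})$ for all small $\va$. It is a bound state if $N\ge5$. For compactly supported $V$, positive solutions cannot do better. They do not exist if $p\le\frac{N}{(N-2)_+}$, and they are bounded below by $c|x|^{2-N}$ at infinity, so they are not in $L^2$ if $N\le4$.

Thus in dimensions two, three and four, and for small $p$ in every dimension, any bound state must change sign. To our knowledge, the existence problem has remained open in these cases, which include the cubic equation in $\R^2$ and $\R^3$. The Liouville theorems just mentioned say nothing about sign-changing solutions, and the known penalization schemes need a positive supersolution at infinity with a decay that is not available.

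To formulate the results we need some notation. Put
$$f(t)=|t|^{p-1}t,\qquad a=\frac2{p-1},\qquad \mu_*=\max\Big\{a,\frac N2\Big\},\qquad w_\mu(x)=(1+|x|^2)^{-\mu/2},$$
and let $k_*$ be the least integer $k\ge0$ such that $N-2+k>\mu_*$. Then
$$k_*=0\iff N\ge5\text{ and }p>\tfrac N{N-2},\qquad\quad k_*\ge2\iff N=2\text{ or }p\le\tfrac{N+1}{N-1}.$$
The case $k_*=0$ is the known one. The usual assumption of a potential well reads as follows.

\smallskip
$(\mathcal V)$ There is a bounded open set $\La\subset\rn$ such that $0<V_0:=\inf_\La V<\min_{\partial\La}V$.
\smallskip

For $k\ge1$, let $\Cc=\{x:0<\arg(x_1+ix_2)<\pi/k\}$, and let $\mathcal G_k$ be the group of order $2k$ generated by the reflections in the faces of this wedge. If $V$ is $\mathcal G_k$-invariant, we replace $\La$ by the union of its images, so that $\La$ is invariant too.

Our first result gives bound states for all $N$ and $p$.

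\begin{theorem}\label{t1}
Let $k\ge\max\{1,k_*\}$ and $\mu\in(\mu_*,N-2+k)$. Assume that $V$ is $\mathcal G_k$-invariant and satisfies $(\mathcal V)$. Then for all small $\va>0$, equation \eqref{eq} has a bound state $u_\va$ which is positive in $\Cc$ and odd under each reflection in $\mathcal G_k$. It has a maximum point $x_\va\in\La\cap\Cc$ such that

\emph{(i)} $V(x_\va)\to V_0$ as $\va\to0$, and $u_\va(x_\va)^{p-1}\ge V_0/2$;

\emph{(ii)} $u_\va(x)\le Ce^{-c|x-x_\va|/\va}+Ce^{-c/\va}w_\mu(x)$ in $\Cc$, with $C,c>0$ independent of $\va$.
\end{theorem}

The theorem applies to every radial potential with a well. For the cubic equation, one plane of symmetry is enough in $\R^3$, and two orthogonal axes are enough in $\R^2$.

We next show that the symmetry cannot be dropped. Fix $\ell\in\{0,1,\dots,\infty\}$ and give
$$\mathcal X=\{V\in C^\ell(\rn):\ V\ge0,\ V=0\text{ outside }B_1\}$$
the $C^\ell$ topology. This is a complete metric space, and the radius of the ball is immaterial by scaling. A property holds for \emph{generic} $V$ if it holds on a countable intersection of dense open subsets of $\mathcal X$. Let $\mathcal E(V)$ be the set of all $\va>0$ for which \eqref{eq} has a bound state.

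\begin{theorem}\label{t2}
\emph{(i)} Let $N=2$ and $p>1$. Then $\mathcal E(V)=\emptyset$ for generic $V\in\mathcal X$.

\emph{(ii)} Let $N\in\{3,4\}$ and $1+\frac4N\le p<\frac{N+2}{N-2}$. Then for generic $V\in\mathcal X$, the set $\mathcal E(V)$ is countable and accumulates at $0$.
\end{theorem}

No bound on the energy, the Morse index or the number of nodal domains is assumed here. Theorem \ref{t2} is a consequence of a statement for all $N$ and $p$. We say that a bound state $u$ has the \emph{profile} $\om$ if $r^au(r\theta)\to\om(\theta)$ uniformly on $\Sp$ as $r\to\infty$. The profile may be zero. Let $\mathcal E_0(V)$ be the set of all $\va>0$ for which \eqref{eq} has a bound state with a profile.

\begin{theorem}\label{t3}
\emph{(i)} If $k_*\ge2$, then $\mathcal E_0(V)=\emptyset$ for generic $V\in\mathcal X$.

\emph{(ii)} If $k_*=1$, then $\mathcal E_0(V)$ is countable and accumulates at $0$ for generic $V\in\mathcal X$.

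\emph{(iii)} For every $V\in\mathcal X$, every bound state is $O(|x|^{-a})$ at infinity. If $N=2$ or $p\ge1+\frac4N$, every bound state has a profile, so that $\mathcal E_0(V)=\mathcal E(V)$.
\end{theorem}

\begin{remark}
The potentials satisfying $(\mathcal V)$ form a dense open subset of $\mathcal X$. Hence, for generic $V$, the results of \cite{YZ,MVS} and Theorem \ref{t3} give three regimes: all small $\va$ if $k_*=0$, a countable set of $\va$ if $k_*=1$, and no $\va$ if $k_*\ge2$.

There are two limitations. When $N\ge3$ and $p<1+\frac4N$, we do not know whether $r^au(r\,\cdot)$ can have more than one limit point, and Theorem \ref{t3}(i)--(ii) do not cover such solutions. Also, the solutions that we construct for Theorem \ref{t3}(ii) are not claimed to concentrate in a prescribed well.
\end{remark}

We now describe the ideas of the proofs and where they come from.

The starting point is the scheme used by Deng, Peng and Yang \cite{DPY} for the fractional Choquard equation, which develops \cite{dPF,MVS}. The nonlinearity is cut off at the level of a comparison function $w_\mu$, and the cut-off is then shown to be inactive. For \eqref{eq} this requires $\mu(p-1)>2$, and a bound state requires $2\mu>N$. In \cite{DPY}, a decay faster than that of the fundamental solution is supplied by the tail of $V$. Here $V$ has no tail, and we obtain the faster decay from cancellation. For Theorem \ref{t1} we multiply the comparison function by a harmonic polynomial of degree $k$, which raises the effective dimension to $N+2k$. (The resulting exponent is the one known for supersolutions in cones \cite{KLM}.) Without symmetry, we follow a branch of penalized solutions with two bumps of opposite signs. We show that the coefficient of $|x|^{2-N}$ at infinity changes sign as $\va$ varies, and that the penalization is inactive where this coefficient vanishes.

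For nonexistence we must show that such cancellations are necessary. We first prove the bound $u=O(|x|^{-a})$ by an energy argument in logarithmic variables, modelled on those of Giga and Kohn \cite{GK} and Antonini and Merle \cite{AnM} for blow-up problems. An iteration of decay exponents, like the one used for lower bounds in \cite{DPY}, improves this bound when the profile is zero. In all cases the bound state lies in a weighted space where the linearized operator has negative index. We conclude by a transversality argument in the tradition of \cite{Sm,ST}. A linear counterpart of the conclusion is the generic disappearance of embedded eigenvalues \cite{AHS}.

The paper is arranged as follows. In Section \ref{s2} we solve a penalized problem in $\Cc$. Section \ref{s3} proves that its solutions concentrate, and Section \ref{s4} completes the proof of Theorem \ref{t1}. Section \ref{s5} constructs bound states without symmetry. Section \ref{s6} contains the decay estimates, and Section \ref{s7} proves the nonexistence statements.

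The letters $C$ and $c$ denote positive constants whose values may change between occurrences.

\section{The penalized problem}\label{s2}

In Sections \ref{s2}--\ref{s4} we work under the assumptions of Theorem \ref{t1}. We begin with the comparison function.

\begin{proposition}\label{pbar}
There are a smooth function $\bar w$ with $\nabla\bar w\in L^2(\rn)$ and a constant $\kappa>0$ such that
\begin{equation}\label{bar}
0<\bar w\le Cw_\mu,\qquad-\Delta\bar w\ge\kappa w_2\bar w\qquad\text{in }\overline\Cc.
\end{equation}
Consequently,
\begin{equation}\label{hardy}
\kappa\int w_2\phi^2\le\int|\nabla\phi|^2\qquad\text{for all }\phi\in C_c^\infty(\Cc).
\end{equation}
\end{proposition}

\begin{proof}
The polynomial $H=\operatorname{Im}(x_1+ix_2)^k$ is harmonic and is positive in $\Cc$. For radial $\psi$ we have $\Delta(H\psi)=H(\psi''+\frac{N+2k-1}r\psi')$. Hence, in $\Cc$,
$$-\Delta(Hw_{\mu+k})=(\mu+k)\Big(N+2k-\frac{(\mu+k+2)|x|^2}{1+|x|^2}\Big)w_2Hw_{\mu+k}\ge(\mu+k)(N-2+k-\mu)\,w_2Hw_{\mu+k}.$$
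Fix $\xi\in\Cc$. Since $\overline\Cc+\xi\subset\Cc$, the function $\bar w=(Hw_{\mu+k})(\cdot+\xi)$ satisfies \eqref{bar}. Testing \eqref{bar} with $\phi^2/\bar w$ gives \eqref{hardy}.
\end{proof}

Let $\mathcal H$ be the completion of $C_c^\infty(\Cc)$ in the norm $\|u\|_\va^2=\int_\Cc\va^2|\nabla u|^2+Vu^2$. By \eqref{hardy} and a cut-off argument, $\mathcal H$ consists of the functions with zero trace on $\partial\Cc$ for which $|\nabla u|^2+(V+w_2)u^2$ is integrable. Define
$$\Pe=\va^3w_{\mu(p-1)},\qquad g_\va(x,t)=\chi_\La t_+^p+\chi_{\rn\setminus\La}\min\{t_+^{p-1},\Pe(x)\}\,t_+,$$
and, with $G_\va(x,t)=\int_0^tg_\va(x,s)\,ds$,
$$J_\va(u)=\frac12\|u\|_\va^2-\int_\Cc G_\va(x,u).$$
Since $\mu(p-1)>2$, inequality \eqref{hardy} shows that for small $\va$
\begin{equation}\label{P2}
\int_\Cc\Pe u^2\le\frac{\va^2}2\int_\Cc|\nabla u|^2,\qquad u\in\mathcal H.
\end{equation}
For the same reason, and by Rellich's theorem, $\mathcal H$ is compactly embedded in $L^2(\Cc,\Pe\,dx)$ and in $L^{p+1}(\La\cap\Cc)$.

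\begin{lemma}\label{lmp}
For small $\va$, the mountain pass level $c_\va>0$ of $J_\va$ is attained by a positive solution $u_\va\in\mathcal H$ of
\begin{equation}\label{pen}
-\va^2\Delta u+Vu=g_\va(x,u)\quad\text{in }\Cc.
\end{equation}
With $\vartheta=\frac12-\frac1{p+1}$, it satisfies
\begin{equation}\label{en}
\frac\vartheta2\|u_\va\|_\va^2\le c_\va,\qquad\vartheta\int_{\La\cap\Cc}u_\va^{p+1}\le c_\va.
\end{equation}
\end{lemma}

\begin{proof}
By the embeddings above and \eqref{P2}, $J_\va$ is of class $C^1$, has the mountain pass geometry, and its nonlinear part has a compact derivative. Outside $\La$ we have $2G_\va\le g_\va t\le\Pe t^2$. Therefore
$$J_\va(u)-\frac{J_\va'(u)u}{p+1}\ge\frac\vartheta2\|u\|_\va^2,\qquad J_\va(u)-\frac{J_\va'(u)u}2\ge\vartheta\int_{\La\cap\Cc}u_+^{p+1}.$$
The first inequality bounds Palais--Smale sequences, which are then precompact. So there is a critical point at level $c_\va$, and it satisfies \eqref{en}. Testing with its negative part and applying the strong maximum principle, we see that it is positive.
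\end{proof}

Let $\tilde u_\va$ be the extension of $u_\va$ to $\rn$ by odd reflections. For $\varphi\in C_c^\infty(\rn)$, the function $\sum_{T\in\mathcal G_k}(\det T)\,\varphi\circ T$ vanishes on $\partial\Cc$. Using it as a test function in \eqref{pen}, we obtain
\begin{equation}\label{odd}
-\va^2\Delta\tilde u_\va+V\tilde u_\va=\operatorname{sign}(\tilde u_\va)\,g_\va(x,|\tilde u_\va|)\quad\text{in }\rn.
\end{equation}

\section{Concentration of the penalized solutions}\label{s3}

In this section we locate the peak of $u_\va$ by the energy comparison of \cite{dPF}. For $\la>0$ let
$$\mathcal M(\la)=\inf_{v\in H^1(\rn)\setminus\{0\}}\bigg(\frac{\int|\nabla v|^2+\la v^2}{\|v\|_{L^{p+1}}^2}\bigg)^{\frac{p+1}{p-1}}=\la^{\frac{p+1}{p-1}-\frac N2}\mathcal M(1).$$
This is a positive and strictly increasing function of $\la$. Fix $d_0>0$ such that $V\ge V_0$ on $\{\dist(\cdot,\La)<2d_0\}$, and put $U=\{\dist(\cdot,\La)\le d_0\}$.

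\begin{lemma}\label{lup}
We have $\limsup_{\va\to0}\va^{-N}c_\va\le\vartheta\mathcal M(V_0)$. Moreover, $|\tilde u_\va|+\va|\nabla\tilde u_\va|\le C$ in $U$.
\end{lemma}

\begin{proof}
Take $x_0\in\La\cap\Cc$ and a nonzero $\psi\in C_c^\infty(\rn)$ with $\psi\ge0$. For small $\va$, the function $\psi((\cdot-x_0)/\va)$ is supported in $\La\cap\Cc$. Maximizing $J_\va$ along its ray and then optimizing in $\psi$, we get $\limsup\va^{-N}c_\va\le\vartheta\mathcal M(V(x_0))$. By invariance, $\inf_{\La\cap\Cc}V=V_0$, and the first claim follows.

By \eqref{en}, the functions $v=\tilde u_\va(y+\va\,\cdot)$ with $y\in U$ are uniformly bounded in $H^1(B_2)$. By \eqref{odd}, they satisfy $|\Delta v|\le C|v|+|v|^p$ there. Since $p$ is subcritical, elliptic regularity bounds them in $C^1(B_1)$.
\end{proof}

Let $x_\va$ be a maximum point of $u_\va$ in $\overline{\La\cap\Cc}$.

\begin{lemma}\label{lconc}
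We have $u_\va(x_\va)^{p-1}\ge V_0/2$ and $V(x_\va)\to V_0$. There is $R>0$ such that, for small $\va$,
\begin{equation}\label{small}
u_\va^{p-1}\le V_0/2\quad\text{in }(\La\cap\Cc)\setminus B_{R\va}(x_\va).
\end{equation}
\end{lemma}

\begin{proof}
If the first inequality failed, then \eqref{pen} and \eqref{P2} would give $\|u_\va\|_\va^2\le\frac12\|u_\va\|_\va^2$, which is impossible.

Suppose that $\va_n\to0$, that $y_n\in\overline{\La\cap\Cc}$ tends to $y_*$, and that $u_{\va_n}(y_n)^{p-1}\ge V_0/2$. Extend $u_{\va_n}$ by zero and put $v_n=u_{\va_n}(y_n+\va_n\cdot)$. By \eqref{en} and Lemma \ref{lup}, a subsequence converges locally uniformly and weakly in $H^1_{\rm loc}$ to some $v\in H^1(\rn)\setminus\{0\}$. We may also assume that $\chi_\La(y_n+\va_n\cdot)$ converges weakly-$*$ in $L^\infty$ to a function $\chi$ with $0\le\chi\le1$.

Test the rescaled equation with $\eta^2v_n$, where $\eta\in C_c^\infty(\rn)$. Since $\Pe\to0$ uniformly, we obtain
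$$\int|\nabla(\eta v)|^2+V(y_*)\eta^2v^2\le\int\chi\eta^2v^{p+1}+\int|\nabla\eta|^2v^2.$$
Letting $\eta\to1$ gives $\int|\nabla v|^2+V(y_*)v^2\le\int\chi v^{p+1}\le\int v^{p+1}$. Hence $\int\chi v^{p+1}\ge\mathcal M(V(y_*))$, that is,
\begin{equation}\label{low}
\lim_{R\to\infty}\lim_{n\to\infty}\va_n^{-N}\int_{\La\cap\Cc\cap B_{R\va_n}(y_n)}u_{\va_n}^{p+1}\ge\mathcal M(V(y_*)).
\end{equation}

On the other hand, $\va^{-N}\int_{\La\cap\Cc}u_\va^{p+1}\le\mathcal M(V_0)+o(1)$ by \eqref{en} and Lemma \ref{lup}. Taking $y_n=x_{\va_n}$ in \eqref{low}, we find that $V(x_\va)\to V_0$. If \eqref{small} failed for every $R$, there would be a second sequence $y_n$ as above with $|y_n-x_{\va_n}|/\va_n\to\infty$. Then \eqref{low} would give $2\mathcal M(V_0)\le\mathcal M(V_0)$, a contradiction.
\end{proof}

\section{Return to the original problem}\label{s4}

We now compare $u_\va$ with $\bar w$ and remove the penalization.

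\begin{proof}[\bf Proof of Theorem \ref{t1}]
By \eqref{small} and the definition of $g_\va$, for small $\va$ we have
$$-\va^2\Delta u_\va+\tfrac{V_0}2u_\va\le0\quad\text{in }(U\cap\Cc)\setminus B_{R\va}(x_\va).$$
Let $x\in\overline\La\cap\Cc$ satisfy $|x-x_\va|\ge2R\va$. Put $d=\min\{d_0,|x-x_\va|/2\}$ and $b=\sqrt{V_0/2}$. In $B_d(x)\cap\Cc$ we compare $u_\va$, which is bounded by Lemma \ref{lup}, with the function
$$y\mapsto Ce^{-bd/(\va\sqrt N)}\sum_{i=1}^N\cosh\frac{b(y_i-x_i)}\va.$$
Since $\La$ is bounded, $d\ge c|x-x_\va|$, and we obtain
\begin{equation}\label{exp}
u_\va(x)\le Ce^{-c|x-x_\va|/\va}\quad\text{in }\overline\La\cap\overline\Cc.
\end{equation}

By Lemma \ref{lconc} and $(\mathcal V)$, the points $x_\va$ stay away from $\partial\La$. Hence $u_\va<A_\va\bar w$ on $\partial\La\cap\overline\Cc$ for some $A_\va=Ce^{-c/\va}$. It follows that $z=(u_\va-A_\va\bar w)_+\chi_{\Cc\setminus\La}$ belongs to $\mathcal H$. By \eqref{bar}, for small $\va$,
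$$-\va^2\Delta(u_\va-A_\va\bar w)\le\Pe\,(u_\va-A_\va\bar w)\quad\text{in }\Cc\setminus\overline\La.$$
Testing with $z$ and using \eqref{P2}, we get $z=0$. Thus $u_\va\le Ce^{-c/\va}w_\mu$ in $\Cc\setminus\La$. In particular $u_\va^{p-1}\le\Pe$ there when $\va$ is small.

So \eqref{odd} coincides with \eqref{eq}. Since $2\mu>N$, we have $\tilde u_\va\in H^1(\rn)$. Properties (i) and (ii) follow from Lemma \ref{lconc}, from \eqref{exp} and from the last bound.
\end{proof}

\section{Bound states without symmetry}\label{s5}

Replacing $u$ by $\va^{-a}u$ turns \eqref{eq} into
\begin{equation}\label{eqW}
-\Delta u+Wu=f(u)\quad\text{in }\rn,\qquad W=\va^{-2}V.
\end{equation}
We use this form from now on. Let $\mathcal B$ be the Banach space of continuous functions vanishing outside $B_1$, with the supremum norm. This section proves the existence part of Theorem \ref{t3}(ii).

\begin{proposition}\label{pdense}
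Let $k_*=1$ and $\va_0>0$. There is a dense open set of potentials $V\in\mathcal X$ for which $\mathcal E_0(V)\cap(0,\va_0)\neq\emptyset$.
\end{proposition}

Since $k_*=1$, we have $N\ge3$ and $N-2\le\mu_*<N-1$. Fix $\mu\in(\mu_*,N-1)$. By dilation, potentials supported in a smaller ball are dense in $\mathcal X$. So we fix $V_1\in\mathcal X$ supported in $\overline B_{r_0}$, with $0<r_0<1$, and look for suitable open sets arbitrarily close to $V_1$.

Choose disjoint closed balls $\overline B_{5\rho}(z_\pm)\subset B_1\setminus\overline B_{r_0}$, and note that $5\rho<\frac12$. Put $\Omega=B_\rho(z_+)\cup B_\rho(z_-)$. Let $\psi$ be the positive radial solution of $-\Delta\psi=\psi^p$ in $B_\rho$ with zero boundary values. Let $\Psi$ be equal to $\pm\psi(\cdot-z_\pm)$ in $B_\rho(z_\pm)$ and to zero elsewhere.

It is classical that $-\Delta-f'(\psi)$ has trivial kernel in $H_0^1(B_\rho)$. Indeed, the regular radial solutions are the multiples of $a\psi+r\psi'$, which does not vanish at $r=\rho$. The other spherical harmonics are excluded by Sturm comparison with $-\psi'$, which is positive on $(0,\rho]$.

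For a small $\delta>0$, we penalize by setting
$$g(x,t)=f(t)\ \text{ in }\Omega,\qquad g(x,t)=\operatorname{sign}(t)\min\{|t|,\delta w_\mu(x)\}^p\ \text{ outside }\Omega.$$
Let $\mathcal O_n$ be the set of nonnegative $W\in\mathcal B$ such that
$$W<\frac1n\ \text{ on }\overline\Omega,\qquad W>n\ \text{ on }\Big\{\rho+\frac\rho n\le|x-z_\pm|\le2\rho\Big\}.$$
This set is open in the cone of nonnegative functions of $\mathcal B$. In the next three lemmas, $\delta\in(0,1)$ is first fixed sufficiently small and then $n$ is taken sufficiently large.

\begin{lemma}\label{lbranch}
There is a continuous map $W\mapsto u_W$ from $\mathcal O_n$ to $\dot H^1(\rn)$ such that
$$-\Delta u_W+Wu_W=g(x,u_W),\qquad\lim_{n\to\infty}\sup_{W\in\mathcal O_n}\|u_W-\Psi\|_{L^\infty(\rn)}=0.$$
\end{lemma}

\begin{proof}
Give $\dot H^1(\rn)$ the norm $\|\phi\|_W^2=\int|\nabla\phi|^2+W\phi^2$. Put $G_W=(-\Delta+W)^{-1}$ and
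$$\mathcal L_W\phi=\phi-G_W(f'(\Psi)\phi),\qquad e_W=G_Wf(\Psi)-\Psi.$$

Suppose that $W_n\in\mathcal O_n$ and $\|\phi_n\|_{W_n}=1$. Any weak limit $\phi$ of $\phi_n$ vanishes in the annuli $\{\rho<|x-z_\pm|<2\rho\}$, so $\phi|_\Omega\in H_0^1(\Omega)$. Consequently
$$\langle e_{W_n},\phi_n\rangle_{W_n}=\int_\Omega f(\Psi)\phi_n-\nabla\Psi\cdot\nabla\phi_n-W_n\Psi\phi_n\to0.$$
This shows that $\sup_{\mathcal O_n}\|e_W\|_W\to0$. If in addition $\|\mathcal L_{W_n}\phi_n\|_{W_n}\to0$ along a subsequence, then $-\Delta\phi=f'(\Psi)\phi$ in $\Omega$, and hence $\phi=0$ in $\Omega$. This gives the contradiction $1=\int f'(\Psi)\phi_n^2+o(1)\to0$. As $\mathcal L_W$ is a compact perturbation of the identity, we conclude that $\|\mathcal L_W^{-1}\|\le C_0$ on $\mathcal O_n$ for all large $n$. The constant $C_0$ does not depend on $\delta$.

With $u=\Psi+\phi$, the equation becomes
$$\phi=T_W\phi:=\mathcal L_W^{-1}\Big(e_W+G_W\big[g(x,\Psi+\phi)-f(\Psi)-f'(\Psi)\phi\big]\Big).$$
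In $\Omega$, the square bracket is a $C^1$ map from $L^{p+1}(\Omega)$ to its dual, whose derivative vanishes at $\phi=0$. Outside $\Omega$ it is pointwise Lipschitz in $\phi$, with constant $p\delta^{p-1}w_2$. By the Sobolev and Hardy inequalities, for small fixed $\delta$ and $r$ and for large $n$, the map $T_W$ is a $\frac12$-contraction of the ball $\{\|\phi\|_W\le r\}$. Its fixed point satisfies $\|\phi_W\|_W\le2C_0\|e_W\|_W\le r/2$. For $W'$ close to $W$, the function $\phi_W$ lies in the corresponding ball for $W'$, and
$$T_{W'}\phi_W-\phi_W=\mathcal L_{W'}^{-1}G_{W'}\big((W-W')u_W\big)\to0\quad\text{as }W'\to W.$$
This proves continuity.

Finally, $u_W\to\Psi$ in $L^{2N/(N-2)}$ as $n\to\infty$, uniformly in $W$, and $-\Delta|u_W|\le|u_W|^p$ by Kato's inequality. Since $p$ is subcritical, the functions $u_W$ are uniformly bounded. Hence $|u_W(x)|$ is at most $Cs^2$ plus the mean of $|u_W|$ over $B_s(x)$, for every $s>0$. As $\Psi$ is uniformly continuous, it follows that $|u_W|\le|\Psi|+o(1)$ uniformly in $\rn$. Interior estimates give uniform convergence on compact subsets of $\Omega$. These two facts imply uniform convergence in $\rn$.
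\end{proof}

Outside $\Omega$ we have $|g|\le\delta^pw_{\mu+2}$, which is integrable. Therefore
$$\m(W)=\int_{\rn}\big(g(x,u_W)-Wu_W\big)$$
is a continuous function on $\mathcal O_n$. Its zeros give solutions of the original problem.

\begin{lemma}\label{lzero}
If $\m(W)=0$, then $u_W$ is a bound state of \eqref{eqW} with profile zero.
\end{lemma}

\begin{proof}
We first note that
\begin{equation}\label{newton}
|F|\le w_{\mu+2}\ \text{ and }\int F=0\quad\Longrightarrow\quad|(-\Delta)^{-1}F|\le Cw_\mu.
\end{equation}
Indeed, for $|x|\ge1$ we may replace the kernel $|x-y|^{2-N}$ by $|x-y|^{2-N}-|x|^{2-N}$. For $|y|<|x|/2$ the new kernel is $O(|y||x|^{1-N})$, and this region contributes $O(|x|^{-\mu})$ because $\mu<N-1$. For $|y|\ge|x|/2$, each of its two terms contributes $O(|x|^{-\mu})$ because $\mu>N-2$.

Let $\zeta$ be a smooth function which vanishes in $B_2$ and equals $1$ outside $B_3$. Put $F=-\Delta(\zeta u_W)$, so that $\int F=\m(W)=0$. By Lemma \ref{lbranch} and interior gradient estimates, $|F|\le C(\delta^p+o(1))w_{\mu+2}$ as $n\to\infty$, with $C$ independent of $\delta$. By \eqref{newton},
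$$|u_W|\le C(\delta^p+o(1))w_\mu\le\delta w_\mu\quad\text{outside }B_3.$$
The same bound holds in $B_3\setminus\Omega$ by Lemma \ref{lbranch}. So $g(x,u_W)=f(u_W)$, and the lemma follows from $\mu>\mu_*$.
\end{proof}

To find a zero of $\m$ we need a formula which displays its sign. Choose closed balls $K_\pm\subset B_\rho(z_\pm)$, centred at $z_\pm$, such that $|\Psi|\le\frac\delta2w_\mu$ outside $K=K_+\cup K_-$. For large $n$ we then have
\begin{equation}\label{core}
c\le\pm u_W\le C\ \text{ in }K_\pm,\qquad|u_W|\le\delta w_\mu\ \text{ in }\Omega\setminus K.
\end{equation}
Let $h_0=1-G_WW$. This is the solution of $-\Delta h_0+Wh_0=0$ which tends to $1$ at infinity, and $0\le h_0\le1$.

\begin{lemma}\label{lformula}
For each $W\in\mathcal O_n$ there is a function $h$ such that $h_0\le h\le2$, $\Delta h\ge(W-1)h$ and
$$\m(W)=\int_{K_+}h|u_W|^p-\int_{K_-}h|u_W|^p.$$
\end{lemma}

\begin{proof}
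Write $g=g(x,u_W)=\chi_Kf(u_W)+qu_W$. By \eqref{core}, we may take $0\le q\le\delta^{p-1}w_{\mu(p-1)}$. The kernel of $G_W$ is symmetric, nonnegative and bounded by the Newton kernel. Since $\mu(p-1)>2$, we have $G_Wq\le\frac12$ for small $\delta$. Iteration therefore gives a solution of $h=h_0+G_W(qh)$ with $h_0\le h\le2$. It satisfies $\Delta h=(W-q)h\ge(W-1)h$. Using $u_W=G_Wg$ and the symmetry of the kernel twice, we obtain
$$\m(W)=\int g\,(1-G_WW)=\int gh-\int g\,G_W(qh)=\int(g-qu_W)h=\int_Kf(u_W)h.\qedhere$$
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{pdense}]
The numbers $\delta$ and $n$ are now fixed. Choose a nonnegative $W_0\in C_c^\infty((\rho,4\rho))$ with $W_0>n$ on $[\rho+\rho/n,2\rho]$. We consider potentials of the form
\begin{equation}\label{form}
W=\la\big(W_+(|x-z_+|)+W_-(|x-z_-|)\big)+\tau V_1,\qquad\la\ge1,\quad\tau\ge0,
\end{equation}
where $W_\pm\in C_c^\infty((\rho,4\rho))$ and $W_\pm\ge W_0$. They all belong to $\mathcal O_n$. None of the constants below depends on $\la$ or $\tau$.

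\smallskip
\noindent\textbf{Step 1. Upper bounds for $h$.}
Let $\bar h(r)$ be the mean of $h$ over $\partial B_r(z_\pm)$, for $r\le5\rho$. Put $\varphi=1-r^2\in[\frac34,1]$ and $y=\bar h/\varphi\le3$. Since $\Delta\varphi\le-\varphi$, Lemma \ref{lformula} gives
$$(r^{N-1}\varphi^2y')'\ge\la W_\pm r^{N-1}\varphi^2y.$$
Thus $y$ is nondecreasing. With $c_0=5^{1-N}/2$ and $\rho\le r_1<r_2<r_3\le5\rho$, two integrations yield
\begin{equation}\label{grow}
y(r_3)\ge y(r_1)\Big(1+c_0\la(r_3-r_2)\int_{r_1}^{r_2}W_\pm\,dr\Big).
\end{equation}
Taking $(r_1,r_2,r_3)=(\rho,4\rho,5\rho)$, we get
\begin{equation}\label{up1}
\int_{K_-}h\le C\Big(\int W_-\,dr\Big)^{-1},
\end{equation}
where $C$ does not depend on $W_\pm$.

Suppose next that $W_+\ge M\ge1$ on $[2\rho,3\rho]$. Divide this interval into $\lfloor\sqrt{\la M}\rfloor$ equal parts, and apply \eqref{grow} to each part with $r_2$ at its midpoint. Across each part, $y$ grows at least by the factor $e^{c_1}:=1+c_0\rho^2/4$. Hence
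\begin{equation}\label{up2}
\int_{K_+}h\le Ce^{-c_1\sqrt{\la M}}.
\end{equation}

\noindent\textbf{Step 2. A lower bound for $h$.}
Outside the three disjoint balls $\overline B_{r_0}$ and $\overline B_{4\rho}(z_\pm)$, the function $h_0$ dominates the harmonic function which vanishes on these balls and tends to $1$ at infinity. So its spherical means about $z_\pm$ satisfy $\bar h_0(5\rho)\ge c$. They also satisfy $\Delta\bar h_0=\la W_\pm\bar h_0$, and hence $\bar h_0'\ge0$ and $\bar h_0''\le\la W_\pm\bar h_0$.

Put $b=\sqrt{W_\pm+1}$ and $Z=\bar h_0'+\sqrt\la\,b\,\bar h_0$. Then $Z'\le(\sqrt\la\,b+|b'|/b)Z$. Integrating over $(0,5\rho)$ and using $h\ge h_0$, we obtain
\begin{equation}\label{lo}
\int_{K_\pm}h\ge|K_\pm|\,\bar h_0(0)\ge c(W_\pm)\exp\Big(-\sqrt\la\Big(1+\int\sqrt{W_\pm}\,dr\Big)\Big).
\end{equation}
Here $c(W_+)>0$ does not depend on $W_-$.

\smallskip
\noindent\textbf{Step 3. A change of sign.}
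Choose $M\ge1$ with $c_1\sqrt M>2+\int\sqrt{W_0}\,dr$, and then choose $W_+$ with $W_+\ge M$ on $[2\rho,3\rho]$. Let $W_-=W_0+S$, where $S\ge0$ is a tall and narrow bump such that $\int\sqrt S\,dr\le1$ and $\int S\,dr$ is large.

By Lemma \ref{lformula}, \eqref{core}, \eqref{up1} and \eqref{lo}, we can fix $S$ so that $\m(W)>0$ when $\la=1$. By \eqref{up2}, \eqref{lo} and the choice of $M$, there is then $\la_1>1$ such that $\m(W)<0$ when $\la=\la_1$. Both inequalities hold for every $\tau\ge0$.

Now take $0<\eta<\va_0$ and put
$$V_\eta=V_1+\eta^2\big(W_+(|x-z_+|)+W_-(|x-z_-|)\big).$$
Then $V_\eta\to V_1$ in $\mathcal X$ as $\eta\to0$, and $\la\eta^{-2}V_\eta$ has the form \eqref{form}. For all $V$ in a neighbourhood of $V_\eta$, the segment $\{\la\eta^{-2}V:1\le\la\le\la_1\}$ lies in $\mathcal O_n$, and $\m$ has opposite signs at its endpoints. So $\m$ vanishes at some point of the segment. By Lemma \ref{lzero}, the corresponding number $\eta/\sqrt\la$ belongs to $\mathcal E_0(V)$.
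\end{proof}

\section{Decay of bound states}\label{s6}

In this section $W\in\mathcal B$, and $u$ is an arbitrary bound state of \eqref{eqW}. For $t>0$ put $v(t,\theta)=e^{at}u(e^t\theta)$. Then
\begin{equation}\label{cyl}
v_{tt}-\beta v_t-Av+f(v)=0,\qquad A=-\Delta_{\Sp}-\gamma,
\end{equation}
where $\beta=2a+2-N$ and $\gamma=a(a+2-N)$. Subcriticality of $p$ means that $\beta>0$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\Sp)$, and set
$$P(t)=\int_{\Sp}|v|^{p+1},\qquad E(t)=\frac12\|v_t\|^2-\frac12\langle Av,v\rangle+\frac{P(t)}{p+1}.$$

\begin{lemma}\label{lbound}
We have $E\le0$ and $\int_1^\infty\|v_t\|^2dt<\infty$. Moreover, $v$ is bounded in $C^{2,\alpha}([1,\infty)\times\Sp)$ for some $\alpha>0$.
\end{lemma}

\begin{proof}
Let $I=\frac12\|v\|^2$. Multiplying \eqref{cyl} by $v_t$ and by $v$, we find
$$E'=\beta\|v_t\|^2,\qquad I''-\beta I'+2E=2\|v_t\|^2-\frac{p-1}{p+1}P.$$
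Hence $Z=I'-\frac2\beta E$ satisfies $(e^{-\beta t}Z)'=-\frac{p-1}{p+1}e^{-\beta t}P$. Since $u\in H^1(\rn)\subset L^{p+1}(\rn)$, the function $e^{-\beta t}Z$ is integrable on $(1,\infty)$. Therefore
\begin{equation}\label{key}
I'(t)=\frac2\beta E(t)+\frac{p-1}{p+1}\int_t^\infty e^{\beta(t-s)}P(s)\,ds.
\end{equation}
By H\"older's inequality, $P\ge cI^{(p+1)/2}$.

Suppose that $E(t_0)>0$. Then $I$ is strictly increasing on $[t_0,\infty)$, and \eqref{key} gives $I'\ge cI^{(p+1)/2}$ there. So $I$ blows up in finite time, which is impossible. Thus $E\le0$, and $\beta\int_1^\infty\|v_t\|^2dt\le-E(1)$.

In particular, the oscillation of $\|v\|$ on unit subintervals of $[1,\infty)$ is bounded. Integrating \eqref{key} over $(t-1,t)$, we get for $t\ge2$
$$c\int_t^{t+1}P\le I(t)+C\le C+C\min_{[t,t+1]}I\le C+C\Big(\int_t^{t+1}P\Big)^{\frac2{p+1}}.$$
So $\int_t^{t+1}P\le C$. Equation \eqref{cyl} is therefore a linear elliptic equation whose potential $|v|^{p-1}$ is bounded in $L^{(p+1)/(p-1)}$ on unit pieces of the cylinder. Since $\frac{p+1}{p-1}>\frac N2$, local boundedness and Schauder estimates complete the proof.
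\end{proof}

It follows that $v_t$ and $v_{tt}$ tend to zero uniformly. The limit points of $v(t,\cdot)$ in $C^2(\Sp)$ thus form a nonempty, compact and connected set of solutions of
\begin{equation}\label{stat}
-\Delta_{\Sp}\om-\gamma\om=f(\om).
\end{equation}

\begin{lemma}\label{lprofile}
If $p\ge1+\frac4N$, then $u$ has profile zero. If $N=2$, then $u$ has a profile for every $p>1$.
\end{lemma}

\begin{proof}
Since $u\in L^2$, we have $\int_1^\infty e^{(N-2a)t}\|v\|^2dt<\infty$. If $p\ge1+\frac4N$, then $N\ge2a$, and Lemma \ref{lbound} shows that $v\to0$ uniformly.

Let $N=2$, so that $\gamma>0$. The solution $\om_b$ of $\om''+\gamma\om+f(\om)=0$ with $\om_b(0)=b>0$ and $\om_b'(0)=0$ has least period
$$T(b)=4\int_0^1\Big(\gamma(1-s^2)+\frac{2b^{p-1}}{p+1}(1-s^{p+1})\Big)^{-1/2}ds,$$
and $T'(b)<0$. So only countably many amplitudes $b$ give $2\pi$-periodic solutions. By connectedness, either $v\to0$, or $v(t,\cdot)$ approaches the circle of translates of a single $\om=\om_b$. We consider the second case.

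Differentiating $\om_b(\theta+T(b))=\om_b(\theta)$ with respect to $b$ shows that $\partial_b\om_b$ is unbounded on $\R$. Hence the periodic solutions of the linearized equation are the multiples of $\om'$. The functional
$$\Phi(z)=\frac12\langle Az,z\rangle-\frac1{p+1}\int|z|^{p+1}$$
is of class $C^2$ on $H^1(\mathbb S^1)$. For large $t$, write $v$ as a translate of $\om$ plus a small remainder $z$ orthogonal to the derivative of that translate. Then $\|\Phi'(v)\|_{H^{-1}}\ge c\|z\|_{H^1}$ and $|\Phi(v)-\Phi(\om)|\le C\|z\|_{H^1}^2$. Put
$$G=\Phi'(v)=v_{tt}-\beta v_t,\qquad D=\|v_t\|^2+\|G\|_{H^{-1}}^2.$$
Since $E=\frac12\|v_t\|^2-\Phi(v)$, we obtain $|E(\infty)-E|\le CD$.

Following \cite{HJ}, let $\Xi=E(\infty)-E-\delta\langle G,v_t\rangle_{H^{-1}}$ with $\delta>0$ small. Since $G_t=(A-f'(v))v_t$, we have $|\langle G_t,v_t\rangle_{H^{-1}}|\le C\|v_t\|^2$. Hence, for large $t$,
$$\Xi'=-\beta\|v_t\|^2-\delta\Big(\|G\|_{H^{-1}}^2+\beta\langle G,v_t\rangle_{H^{-1}}+\langle G_t,v_t\rangle_{H^{-1}}\Big)\le-cD\le-c|\Xi|.$$
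As $\Xi\to0$, it is nonnegative and decays exponentially. So does $\int_t^\infty\|v_t\|^2\le C\,\Xi(t)$. Thus $\|v_t\|$ is integrable, and $v(t,\cdot)$ converges.
\end{proof}

To go further we use the weighted spaces
$$X_\si=\{\phi:\ w_{N/2-\si-j}D^j\phi\in L^2(\rn)\text{ for }j=0,1,2\},\qquad Y_\si=\{F:\ w_{N/2-\si-2}F\in L^2(\rn)\}.$$
Near infinity, these conditions say that $r^\si\phi\in H^2$ and $r^{\si+2}F\in L^2$ in the variables $(t,\theta)$. In particular, $|x|^{-s}$ has the decay required in $X_\si$ exactly when $s>\si$. Since $H^2\subset L^{2p}$ on balls and on the cylinder,
\begin{equation}\label{nem}
\phi\mapsto f(\phi)\ \text{ is of class $C^1$ from }X_\si\text{ to }Y_{p\si-2}.
\end{equation}

Let $b\in C(\Sp)$, and let $\nu_1\le\nu_2\le\cdots$ be the eigenvalues of $-\Delta_{\Sp}-b$, with eigenfunctions $e_j$. We call $\si$ \emph{admissible} if $\si\ne\frac{N-2}2$ and $\si(\si+2-N)\ne\nu_j$ for all $j$. The next result belongs to the theory of Lockhart and McOwen \cite{LM}. We include a proof because our coefficients are not smooth.

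\begin{proposition}\label{pfred}
Let $L=-\Delta+Q$, where $Q\in C(\rn)$ and $|x|^2Q(x)+b(x/|x|)\to0$ as $|x|\to\infty$.

\emph{(i)} If $\si>\frac{N-2}2$ is admissible, then $L:X_\si\to Y_\si$ is Fredholm of index $-d$, where
$$d=\#\{j:\ \nu_j<\si(\si+2-N)\}.$$

\emph{(ii)} Suppose that $Q=-|x|^{-2}b$ for $|x|\ge1$. Let $\si_1<\si_2$ be admissible, and let $\phi\in X_{\si_1}$ and $L\phi\in Y_{\si_2}$. Then near infinity $\phi$ is the sum of an element of $X_{\si_2}$ and a linear combination of the functions $r^{-s}e_j$ with
$$s(s+2-N)=\nu_j,\qquad\si_1<\operatorname{Re}s<\si_2.$$
When $s$ is a double root, the function $r^{-s}(\log r)e_j$ is included as well.
\end{proposition}

\begin{proof}
Multiplication by a bounded function which is $o(|x|^{-2})$ is compact from $X_\si$ to $Y_\si$. So in both parts we may assume that $Q=-|x|^{-2}b$ for $|x|\ge1$. For $\phi=r^{-\si}z$ we have
$$r^{\si+2}(-\Delta-r^{-2}b)\phi=-z_{tt}+(2\si+2-N)z_t+\big(-\Delta_{\Sp}-b-\si(\si+2-N)\big)z.$$
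After expansion in the $e_j$ and Fourier transformation in $t$, the right-hand side becomes multiplication by
$$\xi^2+i(2\si+2-N)\xi+\nu_j-\si(\si+2-N).$$
For admissible $\si$, the modulus of this symbol is at least $c(1+\xi^2+|\nu_j|)$. The operator is therefore an isomorphism from $H^2(\R\times\Sp)$ to $L^2(\R\times\Sp)$.

To prove (ii), let $\zeta$ be a smooth function which vanishes in $B_1$ and equals $1$ outside $B_2$. Solve $(-\Delta-r^{-2}b)\tilde\phi=L(\zeta\phi)$ on the whole cylinder with the weight $\si_2$. The difference $\zeta\phi-\tilde\phi$ solves the homogeneous equation. Its product with $r^{\si_1}$ is square integrable for $t>0$, and its product with $r^{\si_2}$ is square integrable for $t<0$. Separation of variables gives (ii).

For (i), the isomorphism and interior estimates give
$$\|\phi\|_{X_\si}\le C\big(\|L\phi\|_{Y_\si}+\|\phi\|_{L^2(B_3)}\big)$$
for every admissible $\si$. So $L$ has closed range and a finite-dimensional kernel $\mathcal K_\si$. The number $\si'=N-2-\si$ is also admissible. By elliptic regularity, the annihilator of $L(X_\si)$ for the $L^2$ pairing is $\mathcal K_{\si'}$. Thus the index is $\iota=\dim\mathcal K_\si-\dim\mathcal K_{\si'}$.

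Let $\si>\si'$. The two roots of $s(s+2-N)=\nu_j$ both lie in the strip $\si'<\operatorname{Re}s<\si$ if $\nu_j<\si(\si+2-N)$, and otherwise neither does. By (ii), $X_\si$ has codimension $2d$ in the space $\{\phi\in X_{\si'}:L\phi\in Y_\si\}$. As a map from this space to $Y_\si$, the operator $L$ has kernel $\mathcal K_{\si'}$, and its range is the annihilator of $\mathcal K_\si$. Hence $\iota+2d=-\iota$.
\end{proof}

We can now show that a bound state with profile zero has no multipoles of degree less than $k_*$.

\begin{lemma}\label{lfast}
If $u$ has profile zero, then $u\in X_\si$ for every $\si<N-2+k_*$.
\end{lemma}

\begin{proof}
Let $z$ be the projection of $v$ onto the eigenspaces of $A$ with positive eigenvalues, and let $\nu>0$ be the least of these eigenvalues. Put $D=\langle Az,z\rangle\ge\nu\|z\|^2$. The inequality $E\le0$ gives
$$\tfrac2{p+1}P\le\langle Av,v\rangle\le D.$$
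Hence $\|f(v)\|^2\le\|v\|_{L^\infty(\Sp)}^{p-1}P=o(1)D$ as $t\to\infty$. By \eqref{cyl}, the function $y=\frac12\|z\|^2$ satisfies
$$y''-\beta y'\ge D-\|f(v)\|\,\|z\|\ge\nu y$$
for large $t$. Since $y\to0$, the maximum principle shows that $y$ decays exponentially. So does $P\le C\|Av\|\,\|z\|$. Since $v$ is uniformly Lipschitz, $\|v\|_{L^\infty(\Sp)}$ decays exponentially too. By interior estimates,
$$\bar\si:=\sup\{\si:u\in X_\si\}>a.$$

The map $\si\mapsto p\si-2$ fixes $a$ and increases every larger exponent. Suppose that $\bar\si<N-2+k_*$. Then we can choose $\si_1$ and $\si_2$, admissible for $b=0$, such that
$$a<\si_1<\bar\si<\si_2<\min\{p\si_1-2,\ N-2+k_*\}.$$
By \eqref{nem}, $\Delta u\in Y_{\si_2}$. Proposition \ref{pfred}(ii) shows that, near infinity, $u$ is an element of $X_{\si_2}$ plus a sum of terms $r^{-s}S_j(\theta)$. Here $S_j$ is a spherical harmonic of degree $j$, and $s=N-2+j\in(\si_1,\si_2)$.

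Since $j<k_*$, we have $s\le\mu_*$. Since $s>a$, this forces $s\le N/2$. Now $u\in L^2(\rn)$ implies that $r^su$ is square integrable on the half-cylinder. The same is true of $r^s$ times any element of $X_{\si_2}$. Projecting onto $S_j$, we conclude that $S_j=0$. Thus $u\in X_{\si_2}$, which contradicts the definition of $\bar\si$.
\end{proof}

\section{Nonexistence results}\label{s7}

In this section we count the solutions of \eqref{eqW} with $W=\la V$ and $\la=\va^{-2}$. We use the following unique continuation property (see \cite{JK}). If $Q$ is bounded and a solution $\phi\in H^2_{\rm loc}(\rn)$ of $\Delta\phi=Q\phi$ vanishes on a nonempty open set, then $\phi\equiv0$.

\begin{proposition}\label{pgen}
Let $k_*\ge1$. For generic $V\in\mathcal X$, there are at most countably many pairs $(\la,u)$ such that $\la>0$ and $u$ is a bound state of $-\Delta u+\la Vu=f(u)$ with a profile. If $k_*\ge2$, there are none.
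\end{proposition}

\begin{proof}
Consider all such triples $(V,\la,u)$ with $V\in\mathcal X\setminus\{0\}$. Let $\mathcal S_0$ consist of those with profile zero, and let $\mathcal S_1$ consist of the others. For a fixed triple $(\bar V,\bar\la,\bar u)$, put
$$L=-\Delta+\bar\la\bar V-f'(\bar u).$$

\noindent\textbf{Step 1. The index of $L$.}
For $\mathcal S_0$ we fix $\si\in(\mu_*,N-2+k_*)$. By Lemma \ref{lfast}, $\mathcal S_0$ is a subset of the separable space $\mathcal B\times\R\times X_\si$, and we give it the induced topology. Proposition \ref{pfred} applies with $b=0$, and $d$ is the dimension of the space of spherical harmonics of degree less than $k_*$. Thus $d=1$ if $k_*=1$, and $d\ge N+1$ if $k_*\ge2$.

For $\mathcal S_1$, let $\mathcal Z$ be the space of functions $u$ such that $u/w_a$ extends continuously to the radial compactification of $\rn$, with the norm $\sup|u|/w_a$. This space is separable, and we give $\mathcal S_1$ the topology of $\mathcal B\times\R\times\mathcal Z$.

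Suppose that $\bar u$ has a profile $\om\ne0$. Then $a>N/2$ by Lemma \ref{lprofile}. Since $k_*\ge1$, we get $a=\mu_*\ge N-2$, that is, $\gamma\ge0$. Integrating \eqref{stat} over the sphere shows that $\om$ changes sign. Its positive and negative parts satisfy
$$\int|\nabla\om_\pm|^2-\big(\gamma+f'(\om)\big)\om_\pm^2=-(p-1)\int\om_\pm^{p+1}<0.$$
So for $b=f'(\om)$ we have $\nu_2<\gamma=a(a+2-N)$. If we choose an admissible $\si\in(\frac{N-2}2,a)$ close to $a$, then $d\ge2$. By Lemma \ref{lbound}, every bound state belongs to this $X_\si$.

\smallskip
\noindent\textbf{Step 2. Transversality.}
Let $n=\dim\ker L$, so that the range of $L$ has codimension $n+d$ in $Y_\si$. Choose a ball $B$ and $c_2>0$ such that $\bar V\ge2c_2$ in $B$.

A functional annihilating both $L(X_\si)$ and $\bar u\,C_c^\infty(B)$ is given by a function $\phi$ such that $L\phi=0$ in $\rn$ and $\phi\bar u=0$ in $B$. By unique continuation, $\bar u$ does not vanish identically in $B$. Hence $\phi$ vanishes on an open set, and so $\phi\equiv0$. Therefore there is a subspace $F\subset C_c^\infty(B)$ of dimension $n+d$ with $Y_\si=L(X_\si)\oplus\bar uF$. If $\Pi$ is a bounded projection of $X_\si$ onto $\ker L$, then
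\begin{equation}\label{iso}
(\phi,y)\mapsto(L\phi+\bar\la\bar uy,\ \Pi\phi)
\end{equation}
is an isomorphism from $X_\si\times F$ onto $Y_\si\times\ker L$. Fix a closed complement $\mathcal B'$ of $F$ in $\mathcal B$, and write $V=y+V'$ with $y\in F$ and $V'\in\mathcal B'$.

\smallskip
\noindent\textbf{Step 3. A local equation for the potential.}
We claim that the triples in a neighbourhood $\mathcal U$ of $(\bar V,\bar\la,\bar u)$, taken in $\mathcal S_0$ or $\mathcal S_1$ as appropriate, satisfy
\begin{equation}\label{graph}
y=\Gamma(\Pi u,\la,V')
\end{equation}
for a Lipschitz map $\Gamma$ with values in $F$.

In the case of $\mathcal S_0$ we have $p\si-2>\si$. By \eqref{nem}, the map $(u,\la,V)\mapsto-\Delta u+\la Vu-f(u)$ is of class $C^1$ with values in $Y_\si$. The implicit function theorem and \eqref{iso} show that, near the given triple, $(u,y)$ is a $C^1$ function of $(\Pi u,\la,V')$. In particular, \eqref{graph} holds with $\Gamma$ of class $C^1$.

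In the case of $\mathcal S_1$, observe that $\sup|f'(u)-f'(\bar u)|/w_2\to0$ as $u\to\bar u$ in $\mathcal Z$. Take two triples $(V_i,\la_i,u_i)\in\mathcal U$ and put $\phi=u_1-u_2$. Subtracting their equations, we obtain
$$\|L\phi+\bar\la\bar u(y_1-y_2)\|_{Y_\si}\le o(1)\big(\|\phi\|_{X_\si}+\|y_1-y_2\|_{\mathcal B}\big)+C\big(|\la_1-\la_2|+\|V_1'-V_2'\|_{\mathcal B}\big),$$
where $o(1)\to0$ as $\mathcal U$ shrinks. By \eqref{iso}, for small $\mathcal U$,
$$\|y_1-y_2\|_{\mathcal B}\le C\big(\|\Pi u_1-\Pi u_2\|_{X_\si}+|\la_1-\la_2|+\|V_1'-V_2'\|_{\mathcal B}\big).$$
So \eqref{graph} defines a Lipschitz map on a subset of $\ker L\times\R\times\mathcal B'$. We extend it, one coordinate at a time, to a Lipschitz map on the whole space.

\smallskip
\noindent\textbf{Step 4. The exceptional potentials.}
After shrinking $\mathcal U$, we may assume the following for its triples. The pair $(\Pi u,\la)$ lies in a compact ball $\mathcal Q\subset\ker L\times\R\simeq\R^{n+1}$, the component $V'$ lies in a closed ball $\mathcal Q'\subset\mathcal B'$, and $V\ge c_2$ in $B$. We may also assume that $\Gamma$ is defined in a neighbourhood of $\mathcal Q\times\mathcal Q'$.

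If $d\ge2$, let
$$\mathcal N=\big\{V\in\mathcal X:\ V\ge c_2\text{ in }B,\ V'\in\mathcal Q',\ y=\Gamma(\xi,V')\text{ for some }\xi\in\mathcal Q\big\}.$$
If $d=1$, which happens only for $\mathcal S_0$ with $k_*=1$, we add the requirement $\det D_\xi\Gamma(\xi,V')=0$ to this definition. Since $\mathcal Q$ is compact, $\mathcal N$ is closed in $\mathcal X$.

For each $V'$, the set $\{y\in F:y+V'\in\mathcal N\}$ has Lebesgue measure zero in $F\simeq\R^{n+d}$. For $d\ge2$, this is because it lies in a Lipschitz image of a subset of $\R^{n+1}$. For $d=1$, it follows from Sard's theorem for $C^1$ maps between spaces of equal dimension. If $V\in\mathcal N$, then $V+y\in\mathcal X$ for all small $y\in F$, and $V+y\to V$ in $\mathcal X$ as $y\to0$. Hence $\mathcal N$ has empty interior.

Let $V\in\mathcal X\setminus\mathcal N$. If $d\ge2$, no triple in $\mathcal U$ has the potential $V$. If $d=1$, the solutions $\xi\in\mathcal Q$ of $\Gamma(\xi,V')=y$ are isolated, so only finitely many triples in $\mathcal U$ have the potential $V$.

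By separability, countably many of the neighbourhoods $\mathcal U$ cover $\mathcal S_0$ and $\mathcal S_1$. The conclusion holds for every $V\neq0$ outside the union of the corresponding sets $\mathcal N$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t3}]
Part (i) and the countability in part (ii) follow from Proposition \ref{pgen}. If $k_*=1$, we apply Proposition \ref{pdense} with $\va_0=1/j$ for $j=1,2,\dots$. This shows that $\mathcal E_0(V)$ accumulates at $0$ for generic $V$. Part (iii) follows from Lemmas \ref{lbound} and \ref{lprofile}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t2}]
In both cases $\mathcal E(V)=\mathcal E_0(V)$ by Theorem \ref{t3}(iii). If $N=2$, then $k_*\ge2$. If $N\in\{3,4\}$ and $p\ge1+\frac4N$, then $\mu_*=N/2$ and $k_*=1$. It remains to apply parts (i) and (ii) of Theorem \ref{t3}.
\end{proof}

\end{document}
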